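\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
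\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Pseudo-nullity for arbitrary Lie extensions]{Pseudo-null Iwasawa modules for arbitrary $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa modules, pseudo-nullity, restricted ramification, Selmer complexes}

\begin{document}

\begin{abstract}
We determine when the $S$-ramified Iwasawa module of a $p$-adic Lie extension of a number field is pseudo-null, provided that the local degrees of the $p$-adic primes in $S$ add up to at least $r_1+r_2$.
The prime $p$, the base field, and the extension are arbitrary.
We also decide the pseudo-nullity of the minus component of the unramified Iwasawa module for every infinite $p$-adic Lie extension of CM-fields.
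These results extend the two main theorems of Kataoka.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Greenberg \cite[Conjecture 3.5]{Gr01} predicted that the unramified Iwasawa module over the compositum of all $\Z_p$-extensions of a number field is pseudo-null.
Hachimori--Sharifi \cite{HS05} discovered that the analogous statement is often false for non-commutative $p$-adic Lie extensions of CM-fields.
Kataoka \cite[Theorems 1.1 and 1.2]{Kat} then found exact criteria for the pseudo-nullity of two modules: the $S$-ramified Iwasawa module of a totally real extension, where $S$ contains all $p$-adic primes, and the minus component of the unramified Iwasawa module of a CM-extension.
Both criteria require that $p$ be odd, that the extension contain the cyclotomic $\Z_p$-extension, and that only finitely many primes ramify.

We remove these three hypotheses from both criteria (Theorems \ref{thm:main} and \ref{thm:CM}).
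In the first criterion, we moreover allow any base field, and we let $S$ omit $p$-adic primes as long as the inequality \eqref{eq:range} below holds.
No conjecture of Leopoldt type and no vanishing of $\mu$-invariants is assumed.

\subsection{Main theorem for $S$-ramified modules}\label{ss:intro_S}

Let $p$ be any prime number, and let $F$ be a number field with $r_1$ real and $r_2$ complex places.
Let $L/F$ be a Galois extension such that $\cG=\Gal(L/F)$ is a $p$-adic Lie group.
Pseudo-nullity is unaffected when $\cG$ is replaced by an open subgroup, so we always take $\cG$ to be pro-$p$.

Let $S$ be a finite set of finite primes of $F$.
An extension that is unramified outside $S$ is, in particular, unramified at the archimedean places.
Write $L_S$ for the maximal pro-$p$ extension of $L$ unramified outside $S$, and put $X_S(L)=\Gal(L_S/L)^{\ab}$.
This $\Z_p[[\cG]]$-module need not be finitely generated; we call it pseudo-null if all its finitely generated submodules are.

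Our only hypothesis is
\begin{equation}\label{eq:range}
n_S:=\sum_{v\in S,\ v\mid p}[F_v:\Q_p]\ \geq\ r_1+r_2 .
\end{equation}
It is inherited by finite extensions of $F$.
It holds for every $F$ if $S$ contains the set $S_p$ of $p$-adic primes, and it holds if $F$ is a CM-field and $S$ contains a $p$-adic CM-type.
The statement uses the following notation.
\begin{itemize}
\item
$F_\infty/F$ is any $\Z_p$-extension unramified outside $S$.
One exists, because $X_S(F)$ has $\Z_p$-rank at least $n_S-(r_1+r_2-1)$ by class field theory.
\item
$R$ is the set of places of $F_\infty$ that do not lie above $S$ and ramify in $LF_\infty/F_\infty$.
Archimedean places split completely in $F_\infty/F$, so if $R$ is finite, it consists of finite primes.
\end{itemize}

\begin{thm}\label{thm:main}
Assume \eqref{eq:range}.
Then $X_S(L)$ is pseudo-null over $\Z_p[[\cG]]$ if and only if one of the following holds.
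\begin{itemize}
\item[(i)]
$X_S(F_\infty)=0$, $\#R\leq 1$, and either $L\supset F_\infty$ or $\dim\cG\geq 2$.
\item[(ii)]
$X_S(F_\infty)\simeq\Z_p$ as a group, $R=\emptyset$, and $\dim\cG=2$.
\item[(iii)]
$p=2$, $X_S(F_\infty)=0$, $R$ consists of two primes, both have ramification index $2$ in $LF_\infty/F_\infty$, and $\dim\cG=2$.
\end{itemize}
In these cases, $n_S=r_1+r_2$ and $X_S(L)=\Gal(LF_\infty/L)$.
\end{thm}

If $S\supset S_p$, we take for $F_\infty$ the cyclotomic $\Z_p$-extension $F^{\cyc}$.
For totally real $F$, we denote by $\lambda_S$ and $\mu_S$ the Iwasawa invariants of $X_S(F^{\cyc})$.

\begin{cor}\label{cor:Sp}
Let $F$ be any number field and $S\supset S_p$.
Then $X_S(L)$ is pseudo-null if and only if it is zero.
This happens exactly when $L$ is totally real, $L\supset F^{\cyc}$, $\mu_S=0$, and one of the following holds.
\begin{itemize}
\item[(a)] $\dim\cG=1$, $\lambda_S=0$, and $\#R\leq1$.
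\item[(b)] $\dim\cG=2$ and $\lambda_S+\#R=1$.
\item[(c)] $p=2$, $\dim\cG=2$, $\lambda_S=0$, and $R$ consists of two primes of ramification index $2$.
\end{itemize}
\end{cor}

Cases (a) and (b) form the list of \cite[Theorem 1.1]{Kat}.
Thus the hypotheses imposed there on $F$ and $L$ are consequences of pseudo-nullity, while $p=2$ contributes one more family.
When $S\not\supset S_p$, the module can be pseudo-null and nonzero, and $\dim\cG$ is unbounded (Example \ref{eg:gauss}).

Theorem \ref{thm:main} also meets two other results.
Lim--Maire \cite[Theorem A]{LM} showed under \eqref{eq:range} that, if $\Gal(F_S/F)$ is a $p$-adic Lie group, then it has dimension at most two and $n_S=r_1+r_2$.
This concerns the case $L=F_S$; they also allow splitting conditions, which we do not consider.
Yanagisawa \cite[Proposition 1.4]{Yan} showed that $X_S(L)\neq0$ when $F$ is a CM-field of degree at least four, $p$ is odd and totally split, $S$ is a $p$-adic CM-type, and $L$ is the compositum of all $\Z_p$-extensions.
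By Theorem \ref{thm:main}, under \eqref{eq:range} pseudo-nullity fails for every $L\supset F^{\cyc}$ as soon as two $p$-adic primes lie outside $S$.

We do not obtain a criterion when $n_S<r_1+r_2$.
That range contains Greenberg's conjecture itself, and the bound on the number of ramified primes already fails for $n_S=r_1+r_2-1$ (Example \ref{eg:sharp}).
One assertion does hold for all $S$, including $S=\emptyset$: if infinitely many primes ramify in $L/F$, then $X_S(L)$ is not pseudo-null (Proposition \ref{prop:infinite}).

\subsection{Main theorem for minus components}\label{ss:intro_CM}

Let $p$ again be any prime number.
Let $\cL/\cF$ be an infinite pro-$p$, $p$-adic Lie extension, where $\cF$ is a number field and both fields are CM.
Let $L$ and $F$ be their maximal totally real subfields, and identify $\cG=\Gal(\cL/\cF)$ with $\Gal(L/F)$.
Put $X(\cL)=X_\emptyset(\cL)$.
We need some more notation.
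\begin{itemize}
\item
$Y^-=Y/(1+c)Y$ for a module $Y$ with an action of the complex conjugation $c$.
For odd $p$, this is the usual minus component.
\item
If $p=2$, then $T$ is the set of finite primes of $F$ that ramify in $\cL/F$.
If $p$ is odd, then $T$ consists of those that in addition split in $\cF/F$.
\item
$\Cl(\cF)$ is the $p$-part of the class group of $\cF$, and $\Cl_T(\cF)$ is its quotient by the classes of the primes above $T$.
\end{itemize}

\begin{thm}\label{thm:CM}
The pseudo-nullity of $X(\cL)^-$ over $\Z_p[[\cG]]$ is decided as follows.
\begin{itemize}
\item[(1)]
Suppose $\mu_p\not\subset\cL$.
Then $X(\cL)^-$ is pseudo-null if and only if $T=\emptyset$ and $\Cl(\cF)^-=0$.
In that case $X(\cL)^-=0$.
\item[(2)]
Suppose $\mu_{p^\infty}\subset\cL$.
Then $X(\cL)^-$ is pseudo-null if and only if $X_{S_p}(L)=0$, that is, if and only if $L/F$ is on the list of Corollary \ref{cor:Sp} for $S=S_p$.
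\item[(3)]
Suppose $\mu_p\subset\cL$ and $\mu_{p^\infty}\not\subset\cL$.
If $\dim\cG\geq2$, then $X(\cL)^-$ is not pseudo-null.
If $\dim\cG=1$, enlarge $\cF$ inside $\cL$ so that $\cG\simeq\Z_p$.
Then $X(\cL)^-$ is pseudo-null if and only if no prime of $T$ splits in $\cF/F$ and
\[
2^{\#T-1}\cdot\frac{\#\Cl_T(\cF)^-}{\#\mu_{p^\infty}(\cF)}\in\Z_p^\times .
\]
\end{itemize}
\end{thm}

For odd $p$, Leopoldt's conjecture predicts that the one-dimensional case of (3) never arises.
For $p=2$ it does, and the criterion is satisfied by the cyclotomic $\Z_2$-extension of $\Q(\sqrt{-3})$, for instance.
We compare Theorem \ref{thm:CM} with earlier work in \S\ref{ss:compare}.

\subsection{The method}\label{ss:method}

Our starting point is the idea of \cite{Kat}: a Tate sequence relates the Iwasawa module to a module of projective dimension at most one, and such a module has no nonzero pseudo-null submodule (see also Venjakob \cite[Theorem 4.5]{Ven03}).
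The construction in \cite{Kat} relies on the weak Leopoldt conjecture, which is known when $L\supset F^{\cyc}$.

We use instead a Selmer complex in the sense of Nekov\'a\v{r} \cite{Nek06}, with local conditions that make it perfect also for $p=2$.
The inequality \eqref{eq:range} says that its Euler characteristic is non-positive.
Hence the vanishing statement of Leopoldt type follows from pseudo-nullity, and this settles Theorem \ref{thm:main} for torsion-free $\cG$.
Finite inertia groups are then handled by comparing the number of ramified primes with the number of generators of open subgroups.

For Theorem \ref{thm:CM}, the Kummer duality with a totally real Iwasawa module is unavailable when $L\not\supset F^{\cyc}$.
We therefore work with the minus complex directly.
The roots of unity contribute one extra term, and the codimension of the module of roots of unity is what separates the three cases.

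\section{Preliminaries}\label{sec:prelim}

Let $\cG$ be a pro-$p$, $p$-adic Lie group.
The ring $\Lambda=\Z_p[[\cG]]$ is noetherian and local, with maximal ideal $\fm$.
For a finitely generated $\Lambda$-module $Y$, put
\[
E^i(Y)=\Ext^i_\Lambda(Y,\Lambda),\qquad Y^*=E^0(Y),\qquad j(Y)=\inf\{i\mid E^i(Y)\neq0\}.
\]
We write $(-)^\vee$ for the Pontryagin dual.
For a profinite group $G$, we put $d(G)=\dim_{\F_p}\Hom(G,\F_p)$.

\begin{defn}[cf.~\cite{Ven02,CSS03}]
A finitely generated module $Y$ is torsion if $j(Y)\geq1$, and pseudo-null if $j(Y)\geq2$.
An arbitrary module is pseudo-null if each of its finitely generated submodules is.
\end{defn}

We use the following standard facts freely; see \cite{DDMS}, \cite[\S2]{Jan89}, and \cite{Ven02}.
\begin{itemize}
\item
$\cG$ has arbitrarily small uniform open normal subgroups $\cU$.
They are torsion-free and satisfy $d(\cU)=\dim\cG$.
\item
The groups $E^i(Y)$, and hence pseudo-nullity, do not change when $\cG$ is replaced by an open subgroup.
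Submodules, quotients, and extensions of pseudo-null modules are pseudo-null.
If $\cG$ is finite, only the zero module is pseudo-null.
\item
If $\cG$ has torsion, then $\pd_\Lambda\Z_p=\infty$.
Otherwise $\Lambda$ is a domain, $\pd_\Lambda\Z_p=\dim\cG$, and $\pd_\Lambda\F_p=\dim\cG+1$.
A torsion-free $\cG$ of dimension one is isomorphic to $\Z_p$.
\item
Let $\cN\subset\cG$ be a closed subgroup, and let $B\neq0$ be a $\Z_p[[\cN]]$-module that is cyclic over $\Z_p$.
Then
\begin{equation}\label{eq:grade}
j(\Lambda\otimes_{\Z_p[[\cN]]}B)=
\begin{cases}
\dim\cN & \text{if $B$ is infinite},\\
\dim\cN+1 & \text{if $B$ is finite}.
\end{cases}
\end{equation}
\end{itemize}

For a complex $C=[C_3\to C_2\to C_1\to C_0]$ of free $\Lambda$-modules of finite ranks $h_i$, we put
\[
e(C)=h_0-h_1+h_2-h_3,\qquad W=\Coker(C_2^*\to C_3^*).
\]

\begin{lem}\label{lem:alg}
Suppose that $e(C)\leq0$ and that $H_0(C)$, $H_1(C)$, and $W$ are torsion.
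\begin{itemize}
\item[(1)]
We have $e(C)=0$, $H_3(C)=0$, and $H_2(C)\simeq E^1(W)$.
\item[(2)]
If $j(W)\geq3$, for example if $W=0$, then $H_1(C)$ has no nonzero pseudo-null submodule.
\item[(3)]
If $C_0=0$ and $H_1(C)$ is pseudo-null, then $0\to C_1^*\to C_2^*\to C_3^*\to W\to0$ is exact.
\item[(4)]
Suppose that $C_0=0$, $\cG\simeq\Z_p$, and $W$ is a finite cyclic group.
Then $H_1(C)$ is finite if and only if $\#H_1(C)_{\cG}=\#W_{\cG}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Y=\Coker(C_3\to C_2)$.
Since $W$ is a transpose of $Y$, we have the exact sequence \cite[(5.4.9)]{NSW08}
\begin{equation}\label{eq:AB}
0\to E^1(W)\to Y\to Y^{**}\to E^2(W)\to0 .
\end{equation}

(1)
We have $H_3(C)=W^*=0$.
Over a torsion-free open subgroup $\cU$, the rank of $H_2(C)$ is therefore $[\cG:\cU]\,e(C)$.
So $e(C)=0$ and $H_2(C)=\Ker(Y\to C_1)$ is torsion.
It follows that $H_2(C)$ maps to zero in $Y^{**}$.
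Conversely, $Y\to C_1$ factors through $Y^{**}$.
Thus $H_2(C)=E^1(W)$.

(2)
Here $Y=Y^{**}$ and $H_1(C)\subset C_1/Y$.
Let $Y\subset Y'\subset C_1$ with $Y'/Y$ pseudo-null.
Then $Y'^*=Y^*$, so $Y'\subset Y'^{**}=Y^{**}=Y$.

(3)
The map $Y\to C_1$ has torsion kernel and pseudo-null cokernel.
Hence it induces an isomorphism from $C_1^*$ to $Y^*=\Ker(C_2^*\to C_3^*)$.

(4)
The module $W$ is zero or the quotient of $\Lambda$ by a regular sequence of length two, so $E^2(W)\simeq W$.
The reflexive module $Y^{**}$ is free, and it embeds in $C_1$ with torsion cokernel $P'$.
Thus $P'$ is the cokernel of an injective square matrix, and \eqref{eq:AB} gives an exact sequence
\[
0\to W\to H_1(C)\to P'\to0 .
\]
If $H_1(C)$ is finite, then $P'$ is finite of projective dimension at most one, so $P'=0$ and $H_1(C)\simeq W$.
Conversely, suppose $\#H_1(C)_\cG=\#W_\cG$.
Then $P'_\cG$ is finite, so $H_1(\cG,P')=0$ because the matrix is square.
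Therefore $\#H_1(C)_\cG=\#W_\cG\cdot\#P'_\cG$, and $P'=0$ by Nakayama's lemma.
\end{proof}

\section{Selmer complexes}\label{sec:Selmer}

We treat two settings at the same time.
\begin{itemize}
\item[(I)]
$L/F$ and $S$ are as in \S\ref{ss:intro_S}.
We put $E=L$ and $X=X_S(L)$, and $\chi$ is the trivial character.
We let $T$ be the set of finite primes of $F$ outside $S$ that ramify in $L/F$.
\item[(II)]
$\cL/\cF$, $L/F$, and $T$ are as in \S\ref{ss:intro_CM}.
We put $S=\emptyset$, $E=\cL$, and $X=X(\cL)^-$, and $\chi$ is the quadratic character of $\cF/F$.
\end{itemize}
Let $G_K$ denote the absolute Galois group of a field $K$.
For each place $v$ of $F$, fix a decomposition group $G_v\subset G_F$, with inertia group $I_v$ and image $\cG_v$ in $\cG$.
We write $w$ for the corresponding places of $L$ and $E$.
In both settings, $T$ is the set of finite primes $v\notin S$ that ramify in $E/F$ and satisfy $\chi|_{G_v}\equiv1\pmod p$.

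\subsection{Infinitely many ramified primes}\label{ss:infinite}

The next proposition does not require \eqref{eq:range}.

\begin{prop}\label{prop:infinite}
If $T$ is infinite, then $X$ is not pseudo-null.
\end{prop}

\begin{proof}
We may assume that $\cG$ is torsion-free.
Let $T'$ be the infinite set of $v\in T$ that do not divide $p$ and at which $\chi$ is unramified.
A prime $v\in T'$ is tamely ramified in the pro-$p$ extension $L/F$.
So its norm satisfies $\mathsf Nv\equiv1\pmod p$, and its inertia group in $\cG$ is isomorphic to $\Z_p$.
In particular, every pro-$p$ extension of $E$ is unramified above $v$.

For $v\in T'$, let $\phi_v\in\cG$ be the image of a Frobenius lift $\Fr_v$, and put $u_v=\chi(\Fr_v)\mathsf Nv$.
The family $(\phi_v,u_v)$ has a cluster point $(\phi,u)$ in the compact space $\cG\times(1+p\Z_p)$.
Put
\[
Q=\Lambda/\Lambda(\phi-u),\qquad Q_k=Q/\fm^kQ\quad(k\geq1).
\]
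Since $\phi-u\in\fm$, either $Q=\Lambda$ or $E^1(Q)=\Lambda/(\phi-u)\Lambda\neq0$.
So $Q$ is not pseudo-null.

We first construct a surjection $f_k\colon X\to Q_k$ for each $k$.
Put $M=Q_k\otimes\chi$, and let $y\in M$ be the class of $1$.
For infinitely many $v\in T'$, the module $M$ is unramified at $v$ and $\Fr_v y=\mathsf Nv\cdot y$.
For such $v$, a surjection $I_v\to\Z_py$ defines an element
\[
\xi_v\in\Hom(I_v,M)^{G_v}=H^1(G_v,M)/H^1_{\ur}(G_v,M)
\]
whose image in $\Hom(I_v,M/\fm M)$ is nonzero.
By Poitou--Tate duality (recalled in \eqref{eq:PT} below), the map
\[
H^1(F,M)\to\bigoplus_vH^1(G_v,M)/H^1_{\ur}(G_v,M)
\]
has finite cokernel, where $H^1_{\ur}=0$ at archimedean places.
Hence there are infinitely many disjoint pairs $\{v,v'\}$ such that $\xi_v-\xi_{v'}$ is the image of a global class.
The reductions of these classes in $H^1(F,M/\fm M)$ are linearly independent, whereas $H^1(\Gal(E/F),M/\fm M)$ is finite.
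So one of the classes restricts to a $G_F$-equivariant homomorphism $G_E\to M$ that is nonzero modulo $\fm$.
This homomorphism is surjective because $Q_k$ is cyclic, and it is unramified everywhere by the first paragraph.
It induces the desired $f_k$.

For each $k$, the set of $x\in X$ such that $f_k(x)$ generates $Q_k$ has Haar measure $1-1/p$.
Thus some $x$ belongs to infinitely many of these sets.
The surjections $\Lambda x\to Q_k$, for varying $k$, then form an inverse system of non-empty finite sets.
In the limit we obtain a surjection $\Lambda x\to Q$, so $\Lambda x$ is not pseudo-null.
\end{proof}

\subsection{Local conditions}\label{ss:local}

For the rest of \S\ref{sec:Selmer} we assume that $T$ is finite.
In setting (I), we also assume \eqref{eq:range} and that no archimedean place ramifies in $L/F$.
In setting (II) with $p$ odd, infinitely many primes may still ramify.

We consider the discrete $G_F$-modules $M=N^\vee\otimes\chi$, where $N$ is a finitely generated right $\Lambda$-module.
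The choices $N=\F_p$, $\Z_p$, $\Lambda$ give modules that we denote by $\overline M$, $A$, $M_\Lambda$, respectively.
For a finite prime $v$, put
\[
D_v=\Gal(E_wF_v^{\ur}/F_v),
\]
where $F_v^{\ur}$ is the maximal unramified extension of $F_v$.
The group $G_v$ acts on $M$ through $D_v$.

For each place $v\notin S$, we define a subcomplex of the continuous cochain complex $C(G_v,M)$ by
\[
C_v^+(M)=
\begin{cases}
0 & \text{if $v\in T$},\\
C(D_v,M) & \text{if $v$ is finite and $v\notin T$},\\
\tau_{\leq0}\,C(G_v,M) & \text{if $v\mid\infty$, in setting (I)},\\
\tau_{\leq1}\,C(G_v,M) & \text{if $v\mid\infty$, in setting (II)}.
\end{cases}
\]
The third complex is $M$ placed in degree $0$, since $G_v$ acts trivially.
The fourth is isomorphic to $[M\xrightarrow{2}M]$, since the complex conjugation acts as $-1$.

In the second case there are two possibilities.
If $v$ is unramified in $E/F$, then $D_v=G_v/I_v$.
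Otherwise $p$ is odd and $\chi|_{G_v}\neq1$.
Then $D_v$ is pronilpotent and its Sylow $2$-subgroup acts on $M$ through a non-trivial sign character, so $C_v^+(M)$ is acyclic.

In all cases, therefore, $H^i_+(G_v,M):=H^i(C_v^+(M))$ is a subgroup of $H^i(G_v,M)$, and it vanishes for $i\geq2$.
We have $H^0_+=H^0$ if $v\notin T$, and $H^1_+=H^1_{\ur}$ if moreover $v$ is finite.
For $v\in S$ we put $H^1_+=H^1$.

A continuous cochain on $G_F$ factors through a finite quotient, so its restriction lies in $C_v^+(M)$ for almost all $v$.
We may thus define
\[
\tC(M)=\Cone\Bigl(C(G_F,M)\to\bigoplus_{v\notin S}C(G_v,M)/C_v^+(M)\Bigr)[-1].
\]
Its cohomology groups $\tH^i(M)$ fit into an exact sequence
\begin{equation}\label{eq:long}
\cdots\to\tH^i(M)\to H^i(F,M)\to\bigoplus_{v\notin S}\frac{H^i(G_v,M)}{H^i_+(G_v,M)}\to\tH^{i+1}(M)\to\cdots.
\end{equation}
Let $\Sel(M)\subset H^1(F,M)$ be the Selmer group defined by the conditions $H^1_+$.
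Let $\Sel'(M)$ be the larger group in which the condition at $v\in T$ is relaxed to $H^1(D_v,M)$.
From \eqref{eq:long} we obtain exact sequences
\begin{gather}
0\to\tH^0(M)\to H^0(F,M)\to\bigoplus_{v\in T}H^0(D_v,M)\to\tH^1(M)\to\Sel(M)\to0,\label{eq:H1}\\
0\to\Sel(M)\to\Sel'(M)\to\bigoplus_{v\in T}H^1(D_v,M)\to\tH^2(M).\label{eq:relax}
\end{gather}

\begin{lem}\label{lem:Sel}
We have $\Sel'(M_\Lambda)^\vee\simeq X$.
In setting (II), we also have $\Sel(A)^\vee\simeq\Cl_T(\cF)^-$.
\end{lem}

\begin{proof}
Let $G'\subset G_F$ be a closed subgroup and put $G''=G'\cap\Ker\chi$.
The restriction map $H^1(G',A)\to\Hom(G'',A)^{G'}$ is injective, because $H^1(\{\pm1\},A)=A/2A=0$ for the sign action.
It is bijective if $G'\to G'/G''$ splits.
This applies to $G'=G_L$ and $G'=G_F$, since a complex conjugation provides a splitting in setting (II).

By Shapiro's lemma, we get $H^1(F,M_\Lambda)\simeq H^1(L,A)\simeq\Hom(G_E,A)^{G_L}$.
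The kernel of $G_v\to D_v$ is the inertia group of $E_w$.
Hence the condition $H^1(D_v,M_\Lambda)$ says that the homomorphism is unramified at all primes of $E$ above $v$.
At an archimedean place, the condition says that the homomorphism is unramified in setting (I), and it is vacuous in setting (II).
This proves the first assertion.
The second follows in the same way from the cases $G'=G_F$, $G_v$, $I_v$ and class field theory.
\end{proof}

For finite $M$, put $M^\dagger=\Hom(M,\mu_{p^\infty})$.
Let $\Sel^\dagger(M)\subset H^1(F,M^\dagger)$ be the Selmer group defined by the orthogonal complements of the conditions $H^1_+$.

\begin{lem}\label{lem:PT}
Let $M$ be finite.
The groups $\tH^i(M)$ are finite and vanish for $i\geq4$.
Put $h_i=\dim\tH^i(\overline M)$.
\begin{itemize}
\item[(1)]
In setting (I), we have $h_3=0$ and $h_0-h_1+h_2=r_1+r_2-n_S$.
\item[(2)]
In setting (II), we have $\#\tH^2(M)=\#\Sel^\dagger(M)$ and a natural isomorphism $\tH^3(M)^\vee\simeq H^0(F,M^\dagger)$.
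Moreover, $h_0-h_1+h_2-h_3=0$.
\end{itemize}
\end{lem}

\begin{proof}
We use three consequences of Poitou--Tate duality \cite[(8.6.10), (8.7.9)]{NSW08}, in which $v$ runs over all places.
First, the sequence
\begin{multline}\label{eq:PT}
H^1(F,M)\to\bigoplus_v\frac{H^1(G_v,M)}{H^1_+(G_v,M)}\to\Sel^\dagger(M)^\vee\\
\to H^2(F,M)\to\bigoplus_vH^2(G_v,M)\to H^0(F,M^\dagger)^\vee\to0
\end{multline}
is exact.
Second, $H^i(F,M)\simeq\bigoplus_vH^i(G_v,M)$ for $i\geq3$.
Third, the two Selmer groups are finite and
\begin{equation}\label{eq:GW}
\frac{\#\Sel(M)}{\#\Sel^\dagger(M)}=\frac{\#H^0(F,M)}{\#H^0(F,M^\dagger)}\prod_v\frac{\#H^1_+(G_v,M)}{\#H^0(G_v,M)}.
\end{equation}

Let $\beta\colon\bigoplus_{v\in S}H^2(G_v,M)\to H^0(F,M^\dagger)^\vee$ be the map induced by \eqref{eq:PT}.
Comparing with \eqref{eq:long}, we find $\tH^i(M)=0$ for $i\geq4$ and
\[
\tH^3(M)\simeq\Coker\beta,\qquad\#\tH^2(M)=\#\Sel^\dagger(M)\cdot\#\Ker\beta.
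\]
In setting (I), $\beta$ is surjective by local duality, since $S\neq\emptyset$.
In setting (II), its source is zero.

It remains to compute the Euler characteristics.
Take $M=\overline M$.
The above formulas and \eqref{eq:H1} give
\begin{align*}
h_1-h_0&=\dim\Sel(M)+\#T-\dim H^0(F,M),\\
h_2-h_3&=\dim\Sel^\dagger(M)+\sum_{v\in S}\dim H^2(G_v,M)-\dim H^0(F,M^\dagger).
\end{align*}
In \eqref{eq:GW}, each $v\in T$ contributes $p^{-1}$.
The primes of $S$ together contribute $p^{n_S}\prod_{v\in S}\#H^2(G_v,M)$, by the local Euler characteristic formula.
Each archimedean place contributes $p^{-1}$ in setting (I) and $1$ in setting (II).
All other factors are $1$.
Substituting, we obtain the stated values.
\end{proof}

\subsection{A Tate sequence}\label{ss:Tate}

For $v\in T$, put $D_w=\Ker(D_v\to\cG)$ and
\begin{align*}
Z_v&=H^0(D_v,M_\Lambda)^\vee\simeq\Lambda\otimes_{\Z_p[[\cG_v]]}H^0(D_w,A)^\vee,\\
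U_v&=H^1(D_v,M_\Lambda)^\vee\simeq\Lambda\otimes_{\Z_p[[\cG_v]]}H^1(D_w,A)^\vee.
\end{align*}
The isomorphisms come from Shapiro's lemma.
We also put $Z=H^0(L,A)^\vee$, which is $\Z_p$ in setting (I) and $\Z_p/2\Z_p$ in setting (II).
Let $\kappa$ be the cyclotomic character.

\begin{prop}\label{prop:Tate}
There is a complex $C=[C_3\to C_2\to C_1\to C_0]$ of free left $\Lambda$-modules of ranks $h_i$, whose differentials vanish modulo $\fm$, with isomorphisms
\begin{equation}\label{eq:control}
H_i(N\otimes_\Lambda C)\simeq\tH^i(N^\vee\otimes\chi)^\vee
\end{equation}
natural in $N$.
It satisfies $e(C)\leq0$.
With $P=H_1(C)$, there is an exact sequence
\begin{equation}\label{eq:Tate}
H_2(C)\to\bigoplus_{v\in T}U_v\to X\to P\to\bigoplus_{v\in T}Z_v\to Z\to H_0(C)\to0.
\end{equation}
In setting (I), we have $W=0$.
In setting (II), $W$ is a cyclic $\Z_p$-module on which $G_F$ acts through $\kappa\chi$, and
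\[
\#W=\#\mu_{p^\infty}(\cL),\qquad\#W_\cG=\#\mu_{p^\infty}(\cF).
\]
\end{prop}

\begin{proof}
Each term of $\tC(M)$ is naturally of the form $B\otimes_\Z M$, where $B$ is a torsion-free abelian group independent of $M$.
Hence $C'=\tC(M_\Lambda)^\vee$ is a complex of free compact $\Lambda$-modules in non-negative degrees, and $N\otimes_\Lambda C'\simeq\tC(N^\vee\otimes\chi)^\vee$.
As $\Lambda$ is local, $C'$ is the direct sum of a contractible complex and a complex $C$ whose differentials vanish modulo $\fm$.
Then \eqref{eq:control} holds, and $C_i/\fm C_i\simeq\tH^i(\overline M)^\vee$.
So $C$ has the stated shape and $e(C)\leq 0$, by Lemma \ref{lem:PT}.
We obtain \eqref{eq:Tate} by dualizing \eqref{eq:H1} and \eqref{eq:relax} for $M=M_\Lambda$ and using Lemma \ref{lem:Sel}.

In setting (I), we have $C_3=0$.
In setting (II), Lemma \ref{lem:PT}(2) gives, naturally in the finite module $N$,
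\[
\Hom_\Lambda(W,N)=H_3(N\otimes_\Lambda C)\simeq\{x\in N\mid xg=\kappa\chi(g)x\text{ for all }g\in G_F\}.
\]
By Yoneda's lemma, $W$ is $\Z_p/(\kappa\chi(g)-1\mid g\in G_L)$ with the action through $\kappa\chi$.
The dual of this group is $H^0(L,\mu_{p^\infty}\otimes\chi)=\mu_{p^\infty}(\cL)$.
The same computation with $F$ in place of $L$ describes $W_\cG$.
\end{proof}

\begin{cor}\label{cor:XP}
Suppose that $\dim\cG\geq1$ and that the inertia group in $\cG$ of each $v\in T$ is trivial or infinite.
If $X$ is pseudo-null, then $C$ satisfies the hypotheses of Lemma \ref{lem:alg}, and $P$ and all $Z_v$ are pseudo-null.
Conversely, in setting (II), if $P$ is pseudo-null, then so is $X$.
\end{cor}

\begin{proof}
Let $v\in T$.
We call $w$ split, inert, or ramified according to its behavior in $E/L$; in setting (I) we call it split.
Unless $w$ is ramified, $v$ ramifies in $L/F$, and hence has infinite inertia group.
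The group $H^0(D_w,A)$ is $A$ if $w$ is split and $A[2]$ otherwise.
So $Z_v$ is torsion by \eqref{eq:grade}.

We claim that $U_v$ is pseudo-null if and only if $Z_v$ is.
The inertia subgroup $I$ of $D_w$ embeds in $\{\pm1\}$ through $\chi$.
Hence $H^1(I,A)=0$ and $H^1(D_w,A)=H^1(D_w/I,A^I)$, where $D_w/I$ is the absolute Galois group of the residue field of $L_w$.
There are three cases.
\begin{itemize}
\item
The residue field of $L_w$ is infinite.
Then $U_v=0$.
Either $v$ ramifies in $L/F$ and $\dim\cG_v\geq2$, or $w$ is ramified and $\dim\cG_v\geq1$.
So $Z_v$ is pseudo-null by \eqref{eq:grade}.
\item
The residue field is finite and $w$ is inert.
Then $H^1(D_w,A)=A/2A=0$.
Since $\dim\cG_v\geq1$, the module $Z_v$ is again pseudo-null.
\item
The residue field is finite and $w$ is split or ramified.
Then $H^1(D_w,A)\simeq H^0(D_w,A)$ as groups, so $j(U_v)=j(Z_v)$.
\end{itemize}
This proves the claim.

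Suppose that $X$ is pseudo-null.
By Proposition \ref{prop:Tate}, the modules $H_0(C)$, $P$, and $W$ are torsion.
So Lemma \ref{lem:alg} applies, and $H_2(C)\simeq E^1(W)$.
This module is zero unless $\dim\cG=1$ and $W$ is infinite.
In that case it is isomorphic to $\Z_p$, with $\cG$ acting through a character of infinite order, while an open subgroup of $\cG$ acts trivially on each $2U_v$.
In every case, then, $H_2(C)$ has finite image in $\bigoplus_vU_v$.
Now \eqref{eq:Tate} shows that each $U_v$ is pseudo-null.
Hence so is each $Z_v$, and so is $P$.

In setting (II), $Z$ is finite.
If $P$ is pseudo-null, then \eqref{eq:Tate} and the claim show successively that $Z_v$, $U_v$, and $X$ are pseudo-null.
\end{proof}

The following estimate will control the finite inertia groups.

\begin{lem}\label{lem:count}
We have $d(D_v)\geq2$ for $v\in T$.
If $h_3=0$, then
\[
\dim\Sel'(\overline M)\geq\dim H^0(F,\overline M)+\sum_{v\in T}(d(D_v)-1).
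\]
In particular, in setting (I),
\begin{equation}\label{eq:count}
d(\Gal(L_S/F))\geq1+\sum_{v\in T}(d(D_v)-1)\geq1+\#T.
\end{equation}
\end{lem}

\begin{proof}
For $v\in T$, the extension $E_w/F_v$ is a ramified pro-$p$ extension.
So the maximal pro-$p$ quotient of $D_v$ maps onto $\Z_p$ with non-trivial kernel, and it is not procyclic.
The group $D_v$ acts trivially on $\overline M$.
Thus \eqref{eq:relax} and \eqref{eq:H1} give
\begin{align*}
\dim\Sel'(\overline M)&\geq\dim\Sel(\overline M)+\sum_{v\in T}d(D_v)-h_2\\
&=\dim H^0(F,\overline M)+\sum_{v\in T}(d(D_v)-1)-(h_0-h_1+h_2).
\end{align*}
If $h_3=0$, then $h_0-h_1+h_2=e(C)\leq0$.
Finally, in setting (I) we have $\Sel'(\F_p)=\Hom(\Gal(L_S/F),\F_p)$.
\end{proof}

\section{Results for $S$-ramified modules}\label{sec:S}

We now prove Theorem \ref{thm:main} and Corollary \ref{cor:Sp}.
We work in setting (I) and assume \eqref{eq:range}.
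The extension $L_S/F$ is Galois and pro-$p$, and it contains $F_S\supset F_\infty$.
Put
\[
G=\Gal(L_S/F),\qquad H=\Gal(L_S/F_\infty).
\]
Outside $S$, the inertia groups in $G$ lie in $H$ and map isomorphically onto those in $\cG$.
The quotient of $H^{\ab}$ by the inertia groups above $R$ is $X_S(F_\infty)$.

\subsection{Sufficiency of the conditions}\label{ss:suff}

\begin{lem}\label{lem:suff}
If one of (i), (ii), and (iii) holds, then $L_S=LF_\infty$ and $X_S(L)$ is pseudo-null.
In cases (ii) and (iii), we have $L_S=L$.
\end{lem}

\begin{proof}
If $X_S(F_\infty)=0$, the Burnside basis theorem shows that $H$ is generated by inertia groups, one for each element of $R$.

In case (i), $H$ is therefore trivial or an inertia group.
As $L_S/LF_\infty$ is unramified outside $S$, we get $L_S=LF_\infty$.
So $X_S(L)$ is zero if $L\supset F_\infty$, and it is isomorphic to $\Z_p$ otherwise.
In the latter case $\dim\cG\geq2$, and $X_S(L)$ is pseudo-null by \eqref{eq:grade}.

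In case (ii), we have $H^{\ab}\simeq\Z_p$, so $H\simeq\Z_p$.
In case (iii), $H$ is generated by two involutions, and it is infinite because $\dim\cG=2$.
So $H$ is the dihedral group $\Z_2\rtimes\{\pm1\}$.
In both cases, $G$ is a two-dimensional Lie group with no non-trivial finite normal subgroup.
Since $\dim\cG=2$, the map $G\to\cG$ is injective.
\end{proof}

\subsection{Trivial or infinite inertia groups}\label{ss:homological}

\begin{prop}\label{prop:key}
Suppose that $X_S(L)$ is pseudo-null and that the inertia group in $\cG$ of every place outside $S$ is trivial or infinite.
Then $n_S=r_1+r_2$, and one of the following holds.
\begin{itemize}
\item[(A)]
$T=\emptyset$, $L=L_S$, and $\cG$ is torsion-free of dimension $1$ or $2$.
\item[(B)]
$T=\{v_0\}$, only one prime of $L_S$ lies above $v_0$, and $\dim\cG\geq2$.
\end{itemize}
\end{prop}

\begin{proof}
The set $T$ is finite by Proposition \ref{prop:infinite}, and the archimedean places are unramified.
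If $\cG$ were finite, $X_S(L)$ would be zero, although it maps onto $\Gal(LF_\infty/L)\neq0$.
So $\dim\cG\geq1$ and Corollary \ref{cor:XP} applies.
As $W=0$, Lemma \ref{lem:alg}(1) and (2) give
\[
e(C)=0,\qquad H_2(C)=0,\qquad P=0.
\]
The first equality means $n_S=r_1+r_2$.

If $T=\emptyset$, then \eqref{eq:Tate} shows that $X_S(L)=0$ and that $C$ is a free resolution of $\Z_p$ of length at most two.
This gives (A).

If $T\neq\emptyset$, then \eqref{eq:Tate} shows that $\bigoplus_{v\in T}\Z_p[[\cG/\cG_v]]\to\Z_p$ is bijective.
So $T=\{v_0\}$ and $Z_{v_0}=\Z_p$.
Since $Z_{v_0}$ is pseudo-null, $\dim\cG\geq2$.
Moreover, $C$ is acyclic, so $\Sel(\F_p)=0$ by \eqref{eq:control} and \eqref{eq:H1}.
In other words, no nonzero homomorphism $G\to\F_p$ vanishes on a decomposition group at $v_0$.
That group is therefore all of $G$, which gives (B).
\end{proof}

\subsection{Necessity of the conditions}\label{ss:nec}

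Now let $\cG$ be arbitrary, and suppose that $X_S(L)$ is pseudo-null.
Then $T$ is finite by Proposition \ref{prop:infinite}.
Choose a finite Galois subextension $F'/F$ such that $\Gal(L/F')$ is torsion-free.
Proposition \ref{prop:key} applies to $L/F'$, so
\[
[F':F]\,n_S=r_1(F')+r_2(F')\leq[F':F](r_1+r_2)\leq[F':F]\,n_S .
\]
Hence $n_S=r_1+r_2$, and the archimedean places split completely in $F'/F$, and thus in $L/F$.
In particular, \eqref{eq:count} is available for $L/K$, where $K$ is any finite extension of $F$ in $L$.

\begin{claim}\label{claim:B}
If $L/F'$ satisfies (B), then (i) holds.
\end{claim}

\begin{proof}
Exactly one prime of $L_S$ outside $S$ has infinite inertia group in $G$, so $G$ fixes this prime.
Let $v_0$ be the prime of $F$ below it.
Then $G$ is a quotient of $D_{v_0}$, so $d(G)\leq d(D_{v_0})$.
By \eqref{eq:count}, we get $T=\{v_0\}$, and hence $\#R=1$.
The quotient of $G$ by the inertia group is procyclic and maps onto $G/H\simeq\Z_p$.
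So the inertia group is $H$, and $X_S(F_\infty)=0$.
Finally, $\dim\cG\geq2$ by (B).
\end{proof}

For the rest of this subsection, suppose that $L/F'$ satisfies (A).
Then $L=L_S\supset F_\infty$, the group $\cG=G$ has dimension $1$ or $2$, and the inertia group $I_w\subset\cG$ of each prime $w$ of $L$ outside $S$ is finite.

If $T=\emptyset$, then Proposition \ref{prop:key} applies to $L/F$ itself.
So $H$ is trivial or isomorphic to $\Z_p$, and $X_S(F_\infty)=H$.
Thus (i) or (ii) holds.
We therefore assume $T\neq\emptyset$.

\begin{claim}\label{claim:central}
Let $w$ be a prime of $L$ outside $S$, and let $\Delta\subset I_w$ be a subgroup of order $p$ whose centralizer in $\cG$ is open.
Then $\dim\cG=1$, the decomposition group $\cG_w$ is open, and $w$ is the only prime outside $S$ whose inertia group contains $\Delta$.
\end{claim}

\begin{proof}
Let $\Omega$ be the set of primes of $L$ outside $S$ whose inertia groups contain $\Delta$.
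Take distinct $w_1,\dots,w_m\in\Omega$.
Choose a uniform open subgroup $\cU$ that centralizes $\Delta$ and is so small that the orbits $\cU w_i$ are distinct.
Let $K$ be the fixed field of $\cU\times\Delta$.
Since $\Delta$ fixes each $w_i$, the primes of $K$ below the $w_i$ are distinct, and they all ramify in $L/K$.
Now \eqref{eq:count} for $L/K$ gives
\[
1+m\leq d(\cU\times\Delta)=\dim\cG+1 .
\]
So $\#\Omega\leq\dim\cG$.
The centralizer of $\Delta$ permutes the finite set $\Omega$, so $\cG_w$ is open.
As $I_w$ is finite and $\cG_w/I_w$ is procyclic, we get $\dim\cG=1$, and then $\Omega=\{w\}$.
\end{proof}

\begin{claim}
If $\dim\cG=1$, then (i) holds.
\end{claim}

\begin{proof}
The normal subgroup $H$ is finite, so its centralizer is open.
Let $w$ be any prime of $L$ above $T$, and choose $\Delta\subset I_w$ of order $p$.
By Claim \ref{claim:central}, $\cG_w$ is open.
So $\cG_w/I_w\simeq\Z_p$, and hence $H\cap\cG_w=I_w$.
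The uniqueness in that claim shows that the normalizer of $I_w$ fixes $w$.
Thus $I_w$ is its own normalizer in the finite $p$-group $H$, which forces $I_w=H$.
It follows that $X_S(F_\infty)=0$.
Since $I_w=H$ for every $w$ above $T$, the uniqueness also gives $\#R=1$.
\end{proof}

\begin{claim}
If $\dim\cG=2$, then (iii) holds.
\end{claim}

\begin{proof}
Let $\theta\colon\cG\to\Z_p^\times$ be the adjoint action on the one-dimensional Lie algebra of $H$.
The action of $\cG$ on the Lie algebra of $\cG/H$ is trivial.
So an element of finite order in $\Ker\theta$ acts unipotently, hence trivially, on the Lie algebra of $\cG$, and its centralizer is open.
By Claim \ref{claim:central}, $\theta$ is therefore injective on $I_w$ for each $w$ above $T$.
Thus $p=2$, and $\theta$ maps each such $I_w$ isomorphically onto $\{\pm1\}$.

Put $\cG_0=\theta^{-1}(1+4\Z_2)$.
This subgroup has index two, and $L$ is unramified outside $S$ over its fixed field.
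By Proposition \ref{prop:key}, $\cG_0$ is torsion-free.
Hence $H\cap\cG_0\simeq\Z_2$ and $H\simeq\Z_2\rtimes\{\pm1\}$.

The module $X_S(F_\infty)$ is a quotient of $H^{\ab}\simeq(\Z/2\Z)^2$, so it is finite.
Proposition \ref{prop:key}, applied to $F_\infty/F$, shows that it is zero.
Thus $H^{\ab}$ is generated by inertia groups of order two, and $\#R\geq2$.
On the other hand, $d(\Gal(L/K))\leq3$ for every finite layer $K$ of $F_\infty/F$.
So \eqref{eq:count} gives $\#R\leq2$.
\end{proof}

Together with Lemma \ref{lem:suff}, these claims prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:Sp}]
For totally real $F$, the module $X_S(F^{\cyc})$ is known to be torsion \cite[\S11.3]{NSW08}.
It has no nonzero finite submodule, by \eqref{eq:Tate} and Lemma \ref{lem:alg}(2).
So $\mu_S=0$ means $X_S(F^{\cyc})\simeq\Z_p^{\lambda_S}$.
By Theorem \ref{thm:main}, the listed conditions therefore imply $X_S(L)=0$.

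Conversely, suppose that $X_S(L)$ is pseudo-null.
Then $[F:\Q]=n_S=r_1+r_2$ and $R$ is finite, so $L$ is totally real.
Cases (ii) and (iii) give (b) and (c), and $L\supset F^{\cyc}$ by Lemma \ref{lem:suff}.
Case (i) with $\dim\cG=1$ gives (a).
In case (i) with $\dim\cG\geq2$, the group $H$ is infinite.
So $\#R=1$, and $H$ is a tame inertia group, isomorphic to $\Z_p$.
Then $G$ is torsion-free of dimension two, so $L=L_S\supset F^{\cyc}$ and (b) holds.
\end{proof}

\begin{rem}
Let $p=2$, and let $X'$ be the variant of $X_S(L)$ in which ramification is also allowed above at least one real place of $F$.
Then $X'$ is never pseudo-null.
Otherwise its quotient $X_S(L)$ would be pseudo-null, so the real places would split completely in $L/F$.
After passing to a torsion-free open subgroup, we would have $H_2(C)=0$.
By \eqref{eq:long}, $X'$ would then contain $H^1(G_v,\Lambda^\vee)^\vee\simeq\Lambda/2\Lambda$ for a real place $v$, a contradiction.
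\end{rem}

\subsection{Examples}\label{ss:examples}

\begin{eg}
Case (iii) occurs.
Take $p=2$, $F=\Q$, and $S=\{2\}$, so that $X_S(\Q^{\cyc})=0$.
Let $L$ be the maximal pro-$2$ extension of $\Q(\sqrt7)$ unramified outside $2$.
The set $R$ consists of the two primes of $\Q^{\cyc}$ above $7$, and both have ramification index two.
So $\Gal(L/\Q^{\cyc})$ is generated by two involutions, and $\cG$ is a $2$-adic Lie group.
By construction $X_S(L)=0$, so Theorem \ref{thm:main} shows that (iii) holds.
\end{eg}

\begin{eg}\label{eg:gauss}
Take $p=5$, $F=\Q(i)$, and $S=\{(2+i)\}$.
Class field theory gives $X_S(F)\simeq1+5\Z_5$, so $F_S=F_\infty$ and $X_S(F_\infty)=0$.
Since $(2-i)^4\equiv11\pmod{(2+i)^2}$, the prime $(2-i)$ is inert in $F_\infty/F$.
Thus $\#R\leq1$ for every $L\subset F_{S_p}$.

The group $\Gal(F_{S_p}/F)$ has abelianization $\Z_5^2$ and Euler characteristic $-r_2=-1$, so it is free pro-$5$ of rank two.
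Consequently, every pro-$5$, $5$-adic Lie group with two generators and dimension at least two occurs as $\cG$ with $X_S(L)$ pseudo-null.
These groups include the free nilpotent ones, whose dimensions are unbounded.
If $\cG$ is a Sylow pro-$5$ subgroup of $\mathrm{SL}_2(\Z_5)$, then $L\not\supset F_\infty$ and $X_S(L)\simeq\Z_5$.
\end{eg}

\begin{eg}\label{eg:sharp}
Take $p$ odd, $F=\Q$, and $S=\emptyset$, so that $n_S=r_1+r_2-1$.
Given $n$, Chebotarev's theorem provides a prime $\ell\equiv1\pmod{p^{n+1}}$ modulo which $p$ is not a $p$-th power.
Let $K\subset\Q(\mu_\ell)$ be the subfield of degree $p$, and put $L=K^{\cyc}$.
Since $p$ is inert in $K$, exactly one prime ramifies in each of $K/\Q$ and $L/K$.
Iwasawa's theorem on $p$-extensions with one ramified prime \cite[Theorem 10.4]{Was97} gives $X_S(L)=0$.
Yet at least $p^n$ primes ramify in $L/\Q^{\cyc}$.
\end{eg}

\section{Results for minus components}\label{sec:CM}

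We now work in setting (II), so $X=X(\cL)^-$ and $\dim\cG\geq1$.

\subsection{Proof of Theorem \ref{thm:CM}}\label{ss:pf_CM}

Suppose first that $T$ is infinite.
Then $X$ is not pseudo-null by Proposition \ref{prop:infinite}, in agreement with the theorem.
Indeed, the condition in (1) fails; in (2) we have $X_{S_p}(L)\neq0$ by the same proposition; and in (3) we have $\dim\cG\geq2$, because a $\Z_p$-extension is unramified outside $p$.
From now on, $T$ is finite.

By Lemma \ref{lem:PT}, we have $h_3=1$ if $\mu_p\subset\cF$ (equivalently, $\mu_p\subset\cL$), and $h_3=0$ otherwise.
By \eqref{eq:H1}, we have $h_0=0$ unless $p=2$ and $T=\emptyset$.

\begin{proof}[Proof of (1)]
Here $p$ is odd, and $C_0$, $C_3$, $W$, and $Z$ are zero.
If $T=\emptyset$, then $X=P$ by \eqref{eq:Tate}, and $P_\cG\simeq\Cl(\cF)^-$ by \eqref{eq:control}, \eqref{eq:H1}, and Lemma \ref{lem:Sel}.
By Nakayama's lemma, it therefore suffices to show that the pseudo-nullity of $X$ implies $X=0$ and $T=\emptyset$.

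To show $X=0$, we may assume that $\cG$ is torsion-free.
Corollary \ref{cor:XP} and Lemma \ref{lem:alg}(2) give $P=0$.
Since $Z_v\neq0$ for $v\in T$, the sequence \eqref{eq:Tate} shows that $T=\emptyset$ and then that $X=0$.

Return to the original $\cG$.
The complex conjugation acts as $-1$ on $M_\Lambda/\overline M$, so this module has no nonzero $G_F$-invariants.
Hence $\Sel'(\overline M)$ injects into $\Sel'(M_\Lambda)=X^\vee=0$.
Lemma \ref{lem:count} now gives $T=\emptyset$.
\end{proof}

In (2) and (3) we may assume that $\cG$ is torsion-free.
By Corollary \ref{cor:XP}, $X$ is then pseudo-null if and only if $P$ is.

\begin{proof}[Proof of (2)]
Here $L\supset F^{\cyc}$, $\cL=L(\mu_{2p})$, and $\kappa\chi\equiv1\pmod p$.
Also $W\simeq\Z_p$ and $C_0=0$.
Let $\Sigma$ be the set of primes that ramify in $L/F$.
A prime $v\in\Sigma\setminus S_p$ satisfies $\mathsf Nv\equiv1\pmod p$, and $\cL/L$ is unramified at the finite primes outside $p$.
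So $\Sigma=T\cup S_p$.
The primes of $\Sigma\setminus S_p$ have inertia group $\Z_p$ in $\cG$, so no pro-$p$ extension of $L$ ramifies above them.
Thus $X_\Sigma(L)=X_{S_p}(L)$.

Let $\cU\subset\cG$ be an open normal subgroup with fixed field $K$.
Put $N=\F_p[\cG/\cU]$ and $M=N^\vee\otimes\chi$, so that $M^\dagger\simeq\F_p[\cG/\cU]$.
The condition $H^1_+(G_v,M)$ is zero for $v\in\Sigma$, unramified for the other finite primes, and everything for $v\mid\infty$.
By Shapiro's lemma, $\Sel^\dagger(M)\simeq\Hom(X_\Sigma(K),\F_p)$.
Lemma \ref{lem:PT}(2) therefore gives
\begin{equation}\label{eq:H2}
\dim H_2(N\otimes_\Lambda C)=d(X_\Sigma(K)),\qquad\dim H_3(N\otimes_\Lambda C)=1.
\end{equation}

Suppose that $P$ is pseudo-null.
By Lemma \ref{lem:alg}(3), the dual of $C$ is a free resolution of $W$.
Since $\cG$ acts trivially on $W/pW$, we obtain
\[
H_2(N\otimes_\Lambda C)\simeq\Ext^1_\Lambda(W,N)\simeq H^1(\cG,N)\simeq\Hom(\cU,\F_p).
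\]
So $d(X_\Sigma(K))=d(\cU)$.
In other words, $L$ contains every cyclic extension of $K$ of degree $p$ that is unramified outside $\Sigma$.
As this holds for all $\cU$, we get $X_\Sigma(L)=0$.

Conversely, suppose $X_\Sigma(L)=0$.
Then $X_\Sigma(K)=\cU^{\ab}$, and $\dim\cG\leq2$ by Corollary \ref{cor:Sp}.
For uniform $\cU$, the equality $e(C)=0$ and \eqref{eq:H2} give
\[
\dim\,(N\otimes_\Lambda P)=d(\cU)-1=\dim\cG-1.
\]
Shrinking $\cU$, we find $\dim P/pP=\dim\cG-1$.
So $P=0$ if $\dim\cG=1$, and $P$ is cyclic over $\Z_p$ if $\dim\cG=2$.
In both cases $P$ is pseudo-null.
\end{proof}

\begin{proof}[Proof of (3)]
Here $W$ is finite and nonzero, so $j(W)=\dim\cG+1$.

Suppose that $\dim\cG\geq2$ and that $P$ is pseudo-null.
By Lemma \ref{lem:alg}(1) and (2), we have $H_i(C)=0$ for $i\geq1$.
So $C$ is a minimal free resolution of $H_0(C)$ with $C_3\neq0$.
In particular $H_0(C)\neq0$, which forces $p=2$, $T=\emptyset$, and $H_0(C)=\F_2$.
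Then $\pd_\Lambda\F_2=3$, so $\dim\cG=2$, and $L/F$ is unramified everywhere.
But a two-dimensional Lie algebra is solvable, so $\cG$ has an open subgroup with infinite abelianization.
This contradicts the finiteness of class numbers.

Now suppose $\cG\simeq\Z_p$.
Some prime ramifies in $L/F$, so $T\neq\emptyset$ if $p=2$.
Thus $C_0=0$ for every $p$.
If $P$ or $P_\cG$ is finite, then $P$ is torsion.
Hence Lemma \ref{lem:alg}(4) shows that $P$ is pseudo-null if and only if $\#P_\cG=\#\mu_{p^\infty}(\cF)$.
By \eqref{eq:control}, \eqref{eq:H1}, and Lemma \ref{lem:Sel}, there is an exact sequence
\[
0\to\Cl_T(\cF)^-\to P_\cG\to\bigoplus_{v\in T}H^0(G_v,A)^\vee\to\Z_p/2\Z_p\to0.
\]
The summand at $v$ is $\Z_p$ if $v$ splits in $\cF/F$, and $\Z_p/2\Z_p$ otherwise.
So $P_\cG$ is finite exactly when no prime of $T$ splits.
Its order is then $2^{\#T-1}\#\Cl_T(\cF)^-$ up to a $p$-adic unit, and the criterion follows.
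\end{proof}

\subsection{Comparison with earlier work}\label{ss:compare}

Suppose that $p$ is odd and $\cL\supset\cF^{\cyc}$, and let $\lambda^-$ and $\mu^-$ be the Iwasawa invariants of $X(\cF^{\cyc})^-$.
Case (3) of Theorem \ref{thm:CM} does not occur.

If $\mu_p\not\subset\cF$, apply (1) to $\cF^{\cyc}/\cF$.
It says that $\lambda^-=\mu^-=0$ if and only if $\Cl(\cF)^-=0$ and no $p$-adic prime splits in $\cF/F$.
The condition in (1) for $\cL/\cF$ is thus condition (iii) of \cite[Theorem 1.2]{Kat}, together with $\mu^-=0$.
If $\mu_p\subset\cF$, then $\lambda^-=\lambda_{S_p}$ and $\mu^-=\mu_{S_p}$ by \cite[(11.4.4)]{NSW08}, and (2) gives conditions (i) and (ii) of that theorem.
So Theorem \ref{thm:CM} contains Kataoka's criterion, and with it the pseudo-nullity criterion of Hachimori--Sharifi \cite[Theorem 1.2]{HS05}.
It does not give their rank formula.

For $p=2$ and $\cL=\cF^{\cyc}$, the invariant $\lambda^-$ was studied by Kida \cite{Kid82}, and the one-dimensional cyclotomic cases of (2) and (3) are close to that work.

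Finally, condition (i) of Theorem \ref{thm:main} has a classical counterpart for finite extensions: the propagation of $p$-rationality along primitively ramified $p$-extensions, due to Gras--Jaulent \cite{GJ89} and Movahhedi--Nguyen Quang Do \cite{MN90}.
Global Galois groups that coincide with a decomposition group, as in Claim \ref{claim:B} and Example \ref{eg:gauss}, were studied by Wingberg \cite{Win89}; see also Jaulent--Sauzet \cite{JS97}.
The sufficiency argument in Lemma \ref{lem:suff} belongs to that circle of ideas.

\begin{thebibliography}{99}

\bibitem{CSS03}
J.~Coates, P.~Schneider, and R.~Sujatha,
Modules over Iwasawa algebras,
\emph{J. Inst. Math. Jussieu} 2 (2003), 73--108.

\bibitem{DDMS}
J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann, and D.~Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed.,
Cambridge University Press, 1999.

\bibitem{GJ89}
G.~Gras and J.-F.~Jaulent,
Sur les corps de nombres r\'eguliers,
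\emph{Math. Z.} 202 (1989), 343--365.

\bibitem{Gr01}
R.~Greenberg,
Iwasawa theory---past and present,
\emph{Adv. Stud. Pure Math.} 30 (2001), 335--385.

\bibitem{HS05}
Y.~Hachimori and R.~T.~Sharifi,
On the failure of pseudo-nullity of Iwasawa modules,
\emph{J. Algebraic Geom.} 14 (2005), 567--591.

\bibitem{Jan89}
U.~Jannsen,
Iwasawa modules up to isomorphism,
\emph{Adv. Stud. Pure Math.} 17 (1989), 171--207.

\bibitem{JS97}
J.-F.~Jaulent and O.~Sauzet,
Pro-$\ell$-extensions de corps de nombres $\mathfrak l$-rationnels,
\emph{J. Number Theory} 65 (1997), 240--267.

\bibitem{Kat}
T.~Kataoka,
Rarity of pseudo-null Iwasawa modules for $p$-adic Lie extensions,
arXiv:2407.09002.

\bibitem{Kid82}
Y.~Kida,
Cyclotomic $\Z_2$-extensions of $J$-fields,
\emph{J. Number Theory} 14 (1982), 340--352.

\bibitem{LM}
D.~Lim and C.~Maire,
On the analyticity of the maximal extension of a number field with prescribed ramification and splitting,
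arXiv:2308.03368.

\bibitem{MN90}
A.~Movahhedi and T.~Nguyen Quang Do,
Sur l'arithm\'etique des corps de nombres $p$-rationnels,
in \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1987--88},
Progr. Math. 81, Birkh\"auser, 1990, 155--200.

\bibitem{Nek06}
J.~Nekov\'a\v{r},
\emph{Selmer complexes},
Ast\'erisque 310, 2006.

\bibitem{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed.,
Springer, 2008.

\bibitem{Ven02}
O.~Venjakob,
On the structure theory of the Iwasawa algebra of a $p$-adic Lie group,
\emph{J. Eur. Math. Soc.} 4 (2002), 271--311.

\bibitem{Ven03}
O.~Venjakob,
On the Iwasawa theory of $p$-adic Lie extensions,
\emph{Compositio Math.} 138 (2003), 1--54.

\bibitem{Was97}
L.~C.~Washington,
\emph{Introduction to cyclotomic fields}, 2nd ed.,
Springer, 1997.

\bibitem{Win89}
K.~Wingberg,
On Galois groups of $p$-closed algebraic number fields with restricted ramification,
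\emph{J. Reine Angew. Math.} 400 (1989), 185--202.

\bibitem{Yan}
T.~Yanagisawa,
On pseudo-null Iwasawa modules, restricted ramification, and Non-freeness Conjecture over CM-fields,
arXiv:2611.34038.

\end{thebibliography}

\end{document}
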